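\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gfls}{(-\Delta_g)^s}
\newcommand{\ve}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Wo}{W^{s,G}_0}
\newcommand{\Dini}{C^{1,\mathrm{Dini}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Optimal regularity for the fractional $g$-Laplacian]{Optimal regularity up to the boundary for the fractional $g$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

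\begin{abstract}
We show that weak solutions of the Dirichlet problem for the fractional $g$-Laplacian $\gfls$ belong to $C^s(\R^n)$. No convexity of $g$ is required, the domain only has to satisfy an exterior $\Dini$ condition, and the right hand side may be any function in $L^{n/s,1}$. In $\Dini$ domains we also prove that $u/d^s$ is continuous up to the boundary. The exponent $s$, the Lorentz space and the Dini condition are optimal for every $g$. For the fractional $p$-Laplacian, our results settle a conjecture of Iannizzotto and Mosconi.
\end{abstract}

\maketitle

\section{Introduction and main results}

The purpose of this paper is to determine the exact global regularity of solutions of
\begin{equation}\label{dir}
\begin{cases}
\gfls u=f&\text{in }\Omega,\\
u=0&\text{in }\R^n\setminus\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^n$ is bounded and open, $n\ge1$, $s\in(0,1)$, and
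\[
\gfls u(x)=2\,\mathrm{p.v.}\int_{\R^n}g\Big(\frac{u(x)-u(y)}{|x-y|^s}\Big)\frac{dy}{|x-y|^{n+s}}
\]
is the operator introduced in \cite{FBS}. The odd function $g$ is positive and locally absolutely continuous on $(0,\infty)$, and our only further assumption on it is
\begin{equation}\label{L}
0<\lambda\le\frac{tg'(t)}{g(t)}\le\Lambda<\infty\qquad\text{for a.e. }t>0.
\end{equation}
This covers the fractional $p$-Laplacian for all $p>1$, as well as operators that alternate between singular and degenerate behavior. We write $d(x)=\dist(x,\Omega^c)$.

The linear case is well understood. Ros-Oton and Serra \cite{RS1,RS2} proved that $u\in C^s(\R^n)$ and that $u/d^s$ is H\"older continuous, first in $C^{1,1}$ and then in $C^{1,\alpha}$ domains. Kernels with H\"older coefficients are treated by Kim and Weidner \cite{KW}. Grube \cite{Gr} obtained $C^s$ regularity for bounded $f$ under an exterior $\Dini$ condition, and asked whether the Dini condition is necessary.

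For the fractional $p$-Laplacian in $C^{1,1}$ domains with bounded $f$, global H\"older continuity is due to Iannizzotto, Mosconi and Squassina \cite{IMS1}. The exponent $s$ and the H\"older continuity of $u/d^s$ were reached in \cite{IMS2,IM1}, and Iannizzotto and Mosconi \cite{IM2} recently extended both to $f\in L^q$ with $q>n/s$. For $q\ge1$ with $n/(ps)<q\le n/s$ they obtain every H\"older exponent below $\bar\alpha=(ps-n/q)/(p-1)$, and they conjecture that $u\in C^{\bar\alpha}(\overline\Omega)$. Results in Lipschitz and Reifenberg flat domains, where the exponent $s$ is not to be expected, can be found in \cite{BQ,Ny}.

Much less is known for general $g$. Fern\'andez Bonder, Salort and Vivas \cite{FBSV} showed that $u\in C^\alpha(\overline\Omega)$ for some unspecified $\alpha\in(0,s]$, provided that $g$ is convex, $\lambda>1$, $\Omega$ is $C^{1,1}$ and $f$ is bounded. Interior H\"older estimates without convexity, again with a small exponent, were proved in \cite{BKO,CKW}, and Hopf lemmas appear in \cite{Se,OS}. We are not aware of an earlier proof of $C^s$ regularity, or of the continuity of $u/d^s$, in this generality.

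To state our results, set
\[
I_s|f|(x)=\int_\Omega\frac{|f(y)|}{|x-y|^{n-s}}\,dy,\qquad \|f\|_{n/s,1}=\int_0^\infty f^*(t)\,t^{s/n-1}\,dt,
\]
where $f^*$ is the decreasing rearrangement of $|f|$. The Hardy--Littlewood inequality gives
\begin{equation}\label{HL}
\int_{B_r(x)}\frac{|f(y)|}{|x-y|^{n-s}}\,dy\le C\int_0^{|B_r|}f^*(t)\,t^{s/n-1}\,dt\le C\|f\|_{n/s,1}.
\end{equation}
We say that $\Omega$ satisfies the \emph{exterior $\Dini$ condition} if there is a bounded $\Dini$ domain $D$ such that every point of $\partial\Omega$ lies on the boundary of a congruent copy of $D$ containing $\Omega$. Examples are $\Dini$ domains and sets with a uniform exterior ball (take an annulus for $D$), in particular convex sets. Our main result is the following.

\begin{thm}\label{thm.main}
Assume \eqref{L} and let $\Omega$ satisfy the exterior $\Dini$ condition. If $I_s|f|$ is bounded, in particular if $f\in L^{n/s,1}(\Omega)$, then \eqref{dir} has a unique weak solution $u$. It belongs to $C^s(\R^n)$, and
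\[
\|u\|_{C^s(\R^n)}\le C\,g^{-1}\Big(\sup_{\R^n}I_s|f|\Big),\qquad C=C(n,s,\lambda,\Lambda,\Omega).
\]
\end{thm}

For less integrable data we obtain the modulus of continuity dictated by scaling.

\begin{thm}\label{thm.Lq}
Let $g$ and $\Omega$ be as in Theorem \ref{thm.main}, and let $f\in L^q(\Omega)$ with $q\ge1$ and $\frac{n}{s(1+\lambda)}<q<\frac ns$. Then \eqref{dir} has a unique weak solution, and
\[
|u(x)-u(y)|\le C|x-y|^s\,g^{-1}\big(\|f\|_q\,|x-y|^{s-n/q}\big)\qquad\text{for }x\ne y,
\]
with $C=C(n,s,\lambda,\Lambda,q,\Omega)$.
\end{thm}

The next result describes the solution near the boundary.

\begin{thm}\label{thm.fine}
Assume \eqref{L}, let $\Omega$ be a $\Dini$ domain and let $f\in L^{n/s,1}(\Omega)$.
\begin{enumerate}[\rm(a)]
\item The quotient $u/d^s$ extends continuously to $\overline\Omega$.
\item If $\Omega$ is $C^{1,\alpha_0}$ for some $\alpha_0>0$ and $f\in L^q(\Omega)$ with $q>n/s$, then
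\[
\|u/d^s\|_{C^\alpha(\overline\Omega)}\le Cg^{-1}(\|f\|_q),
\]
where $\alpha>0$ and $C$ depend only on $n,s,\lambda,\Lambda,q$ and $\Omega$.
\item If $f\ge0$ and $f\not\equiv0$, then $u/d^s>0$ on $\partial\Omega$.
\end{enumerate}
\end{thm}

By (c), the exponent $s$ in Theorem \ref{thm.main} cannot be increased. The hypotheses on $f$ and $\Omega$ are sharp as well.

\begin{thm}\label{thm.sharp}
Let $g$ be any function satisfying \eqref{L}.
\begin{enumerate}[\rm(a)]
\item Let $\Omega$ be a $C^{1,\alpha_0}$ domain, $x_0\in\partial\Omega$, and let $u$ solve \eqref{dir} with $f(x)=\phi(|x-x_0|)\in L^1(\Omega)$, where $\phi\ge0$ is nonincreasing. Then $u/d^s$ is bounded if and only if $f\in L^{n/s,1}(\Omega)$.
\item Let $n\ge2$ and let $\omega$ be a modulus which is not Dini. There is a $C^{1,\omega}$ domain in which the solution with $f=1$ has $u/d^s$ unbounded, so that $u\notin C^s(\R^n)$.
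\end{enumerate}
\end{thm}

\begin{rem}
For $g(t)=|t|^{p-2}t$, Theorem \ref{thm.Lq} proves the conjecture of \cite{IM2} when $q<n/s$. In the remaining case $q=n/s$ the conjecture is false for every $p$: apply Theorem \ref{thm.sharp}(a) with $\phi(t)=t^{-s}/\log(R/t)$ and $R$ large. For $g(t)=t$, Theorem \ref{thm.sharp}(b) answers the question of \cite{Gr} for the fractional Laplacian, in the sense that no weaker modulus suffices. We do not determine the best exponent $\alpha$ in Theorem \ref{thm.fine}(b).
\end{rem}

The proof of Theorem \ref{thm.main} has two independent parts.
\begin{enumerate}
\item In the interior we compare $u$ with a translate for which the H\"older quotient is almost maximal. This reduces the problem to a bound for $u/d^s$, in any open set. The argument is a weak-form relative of the Ishii--Lions method, which was applied to the fractional $p$-Laplacian in \cite{BT}.
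\item At the boundary we show that $g(u/U)$, where $U$ is a regularization of $d^s$, satisfies a De Giorgi type inequality which is \emph{homogeneous}, with constants independent of the level (Lemma \ref{lem.energy}). This is the main new point. It removes the distinction between singular and degenerate regimes, and it bounds the averages of $g(|u|/d^s)$ linearly by $I_s|f|$ (Theorem \ref{thm.pot}).
\end{enumerate}

Several ideas come from earlier work. The statements are modeled on the local gradient estimates of \cite{CM,KuM,Ba}, and the choice of levels in Proposition \ref{prop.up} is in the spirit of Kilpel\"ainen and Mal\'y \cite{KM}. Harmonic replacement at the level of $u/d^s$ is used in \cite{KW,IM2}, in the latter together with Hardy's inequality. The oscillation argument follows Krylov's scheme as in \cite{RS1}, with the gain coming from a distant interior ball as in \cite{IMS2}.

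Section \ref{sec.prel} fixes the notation. Sections \ref{sec.int} and \ref{sec.bdry} contain the two parts just described. Theorems \ref{thm.main} and \ref{thm.Lq} are proved in Section \ref{sec.main}, and Theorems \ref{thm.fine} and \ref{thm.sharp} in Section \ref{sec.fine}. The proofs of two elementary lemmas are postponed to the Appendix.

\section{Preliminaries}\label{sec.prel}

Constants depending only on $n,s,\lambda,\Lambda$ are called \emph{universal}, and $A\simeq B$ means $cA\le B\le CA$. Functions defined on $\Omega$ are extended by zero. We write $[u]_s$ for the $C^s(\R^n)$ seminorm, and $z=y-x$ whenever a pair of points $(x,y)$ is under consideration.

\subsection{Young functions}
Let $G(t)=\int_0^{|t|}g$. We may assume $\Lambda\ge1$, and we put $\lambda_0=\min\{\lambda,1/2\}$. Integrating \eqref{L} gives
\begin{equation}\label{pow}
\min\{\theta^\lambda,\theta^\Lambda\}g(t)\le g(\theta t)\le\max\{\theta^\lambda,\theta^\Lambda\}g(t),\qquad\theta,t\ge0.
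\end{equation}
When $g(1)=1$ we define $h(t)=t$ for $0\le t\le1$ and $h(t)=g(t)$ for $t\ge1$. This function satisfies \eqref{pow} with $\lambda_0$ in place of $\lambda$.

\begin{lem}\label{lem.g}
For $a\in\R$ and $b>0$ we have, with universal constants,
\begin{equation}\label{inc}
g(a+b)-g(a)\simeq b\,\frac{g(|a|+b)}{|a|+b}.
\end{equation}
If $g(1)=1$ and $|a|\le M$ then, with constants depending also on $M$,
\begin{gather}
c|a|^{\Lambda-1}h(b)\le|g(a\pm b)-g(a)|\le C|a|^{\lambda_0-1}h(b),\label{inc.h}\\
cb^\Lambda\le|g(a\pm b)-g(a)|\le Cb^{\lambda_0}\qquad\text{if }b\le M.\label{inc.b}
\end{gather}
\end{lem}

We will often use that, by \eqref{inc}, $|g(\theta a)-g(\theta a')|\simeq|g(a)-g(a')|$ when $\theta\simeq1$.

\subsection{Fractional Orlicz--Sobolev spaces and weak solutions}
Let
\[
D_su(x,y)=\frac{u(x)-u(y)}{|x-y|^s},\qquad d\mu=\frac{dx\,dy}{|x-y|^n}.
\]
The space $\Wo(\Omega)$ consists of the measurable functions that vanish outside $\Omega$ and satisfy $\iint G(D_su)\,d\mu<\infty$. It is stable under multiplication by bounded Lipschitz functions and under composition with Lipschitz functions vanishing at $0$.

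\begin{defi}
Let $u\in\Wo(\Omega)$, let $D\subset\Omega$ be open and let $f\in L^1(D)$. We say that $\gfls u=f$ in $D$ if
\[
\iint_{\R^n\times\R^n}g(D_su)\,D_s\varphi\,d\mu=\int_Df\varphi\,dx\qquad\text{for all bounded }\varphi\in\Wo(D).
\]
If $D=\Omega$, we call $u$ a weak solution of \eqref{dir}.
\end{defi}

The double integral converges because $|g(a)b|\le C(G(a)+G(b))$. Given $x_0\in\R^n$ and $r,a>0$, the equation and \eqref{L} are preserved by
\begin{equation}\label{scale}
\tilde u(x)=\frac{u(x_0+rx)}{ar^s},\qquad\tilde g(t)=\frac{g(at)}{g(a)},\qquad\tilde f(x)=\frac{r^sf(x_0+rx)}{g(a)},
\end{equation}
and $\tilde g(1)=1$. The following $L^1$ estimate replaces the usual energy comparison.

\begin{lem}\label{lem.L1}
Let $u_1,u_2\in\Wo(\Omega)$ satisfy $\gfls u_i=f_i$ in $D$ and $u_1\le u_2$ outside $D$. Then
\begin{equation}\label{L1}
2\int_D\int_{\Omega^c}\Big[g\Big(\frac{u_1(x)}{|z|^s}\Big)-g\Big(\frac{u_2(x)}{|z|^s}\Big)\Big]_+\frac{dy\,dx}{|z|^{n+s}}\le\int_D(f_1-f_2)_+\,dx.
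\end{equation}
Moreover, if $f$ is bounded then \eqref{dir} has a bounded weak solution.
\end{lem}

Inequality \eqref{L1} contains the comparison principle and uniqueness. It also shows that if $u_j$ and $u$ solve \eqref{dir} with data $f_j\to f$ in $L^1(\Omega)$, then $u_j\to u$ a.e. along a subsequence.

\subsection{Domains}
A \emph{modulus} is a bounded, continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. It is \emph{Dini} if $\int_0^1\omega(t)\,dt/t<\infty$. The function
\[
\tilde\omega(t)=\int_1^\infty\omega(t\rho)\,\rho^{-1-s}\,d\rho\ \ge\ \omega(t)
\]
is again a modulus. It is Dini if $\omega$ is, and $\tilde\omega(t)\le Ct^{\alpha}$ if $\omega(t)\le t^\alpha$ with $\alpha<s$.

A \emph{$C^{1,\omega}$ domain} is a bounded open set which, near each boundary point, is the region above the graph of a function whose gradient has modulus of continuity $C\omega$. It is a $\Dini$ domain if $\omega$ is Dini. A \emph{defining function} for it is a bounded Lipschitz function $\psi\in C^1(\R^n)\cap C^{1,1}_{\rm loc}(\Omega)$ such that $\Omega=\{\psi>0\}$ and
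\begin{equation}\label{psi}
|\nabla\psi(x)-\nabla\psi(y)|\le C\omega(|z|)\ \text{ in }\R^n,\qquad\psi\simeq d\ \text{ and }\ |D^2\psi|\le C\frac{\omega(d)}{d}\ \text{ in }\Omega.
\end{equation}
Unless otherwise stated, $\psi$ is the Whitney extension \cite[Chapter VI]{St} of the jet $(0,\nu)$ on $\partial\Omega$, where $\nu$ is the inner unit normal, glued to the constants $\pm1$ away from $\partial\Omega$. Near $\partial\Omega$ it equals $\sum_j\chi_j(x)\,\nu(x_j)\cdot(x-x_j)$, where $\{\chi_j\}$ is a Whitney partition of unity and $x_j\in\partial\Omega$ is closest to the $j$-th cube. For this choice $\nabla\psi=\nu$ on $\partial\Omega$, and hence $|\psi/d-1|\le C\omega(d)$ in $\Omega$.

\section{Translations and H\"older regularity}\label{sec.int}

In this section $\Omega$ is any bounded open set, $f$ is bounded, and $u$ solves \eqref{dir}. We show that the H\"older seminorms of $u$ are controlled by its decay at the boundary.

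\begin{lem}\label{lem.trans}
There are universal $\ve\in(0,1/4)$ and $c>0$ with the following property. Assume that $g(1)=1$, that $|u|\le1/2$ in $\{d\le1\}$, and that
\[
\|u(\cdot+z)-u\|_\infty\le\max\{1,|z|^s\}\qquad\text{for all }z\in\R^n.
\]
Let $|\xi|=1$, $w=u(\cdot+\xi)-u$ and $\varphi=\eta\,(w-1+2\ve)_+$, where either $\eta=1$, or $\eta(x)=e^{-|x|}$ and $[u]_s\le1$. Then
\begin{equation}\label{trans}
c\int\varphi\,dx\le\int\big(|f|+|f(\cdot+\xi)|\big)\varphi\,dx.
\end{equation}
\end{lem}

\begin{proof}
Put $\ell=1-2\ve$, with $\ve$ so small that $\ell\ge(1+2^{s-1})/2$. If $x\notin\Omega$ or $x+\xi\notin\Omega$, then $w(x)\le1/2<\ell$. Hence $\varphi$ is admissible in the equations for both $u$ and $u(\cdot+\xi)$, and by symmetry
\[
2\iint_{\{\varphi(x)>\varphi(y)\}}J\,d\mu=\int(f(\cdot+\xi)-f)\varphi\,dx,\qquad J=\big[g(D_su+D_sw)-g(D_su)\big]D_s\varphi.
\]

We have $w(y)+w(y+\xi)=u(y+2\xi)-u(y)\le2^s$. So for a.e. $y$, one of the points $y$, $y+\xi$ lies in $Z=\{w\le2^{s-1}\}$. Applying this to $y\in B_{1/2}(x+2\xi)$, we see that for every $x$ the set $\{y\in Z:1\le|z|\le4\}$ has measure at least $|B_{1/2}|$. If $\varphi(x)>0$ and $y$ is in this set, then $\varphi(y)=0$, $|D_su|\le1$ and $c\le D_sw\le2$. By \eqref{inc.b}, these pairs contribute at least $c_1\int\varphi$, with $c_1$ independent of $\ve$.

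If $\eta=1$ then $J\ge0$ everywhere and we are done. In the other case consider a pair with $\varphi(x)>\varphi(y)$ and $J<0$. Then $\ell<w(x)<w(y)\le1$. With $t=\min\{1,|z|\}$ we have $\eta(y)\ge(1-t)\eta(x)$, and therefore
\[
\varphi(x)-\varphi(y)\le t\varphi(x),\qquad w(y)-w(x)\le t\,(w(y)-\ell)\le2\ve t.
\]
Since $|D_su|\le1$, \eqref{inc.b} gives $-J\le C\ve^{\lambda_0}(t|z|^{-s})^{1+\lambda_0}\varphi(x)$. These pairs contribute at least $-C\ve^{\lambda_0}\int\varphi$, and we choose $\ve$ so that $C\ve^{\lambda_0}\le c_1/2$.
\end{proof}

In order to treat Theorems \ref{thm.main} and \ref{thm.Lq} together, we let either
\begin{equation}\label{cases}
\sigma=0,\quad K=\sup I_s|f|,\qquad\text{or}\qquad\sigma=\frac nq-s\in(0,s\lambda),\quad K=\|f\|_q,
\end{equation}
and we set
\[
s_0=s-\frac\sigma\lambda>0,\qquad A=\esssup_\Omega\,d^\sigma g\Big(\frac{|u|}{d^s}\Big),\qquad L=\sup_{x\ne y}\,|x-y|^\sigma g(|D_su(x,y)|).
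\]

\begin{prop}\label{prop.int}
If $u/d^s$ is bounded, then $u\in C^s(\R^n)$ and $L\le C(A+K)$, where $C$ depends only on $n,s,\lambda,\Lambda,\sigma$.
\end{prop}

\begin{proof}
{\bf Step 1.} For $\tau>0$ the number
\[
L_\tau=\sup_{\xi\ne0}\frac{\|u(\cdot+\xi)-u\|_\infty}{|\xi|^s+\tau}
\]
is finite. Suppose that $L_\tau>2\|u/d^s\|_\infty$. Choose $\xi\neq0$ such that
\[
\esssup\,(u(\cdot+\xi)-u)>(1-\ve)S,\qquad\text{where }S=L_\tau(r^s+\tau),\quad r=|\xi|.
\]
In particular $L_\tau r^s\le4\|u\|_\infty$. After the scaling \eqref{scale} with $a=S/r^s\ge L_\tau$, Lemma \ref{lem.trans} applies with $\eta=1$ and $\varphi\not\equiv0$. It gives $c\,g(L_\tau)\le2r^s\|f\|_\infty$, so $L_\tau g(L_\tau)\le C\|u\|_\infty\|f\|_\infty$. Thus $L_\tau$ stays bounded as $\tau\to0$, and $u\in C^s(\R^n)$. Since $u$ is bounded and $\sigma<s\lambda$, also $L<\infty$.

\smallskip
{\bf Step 2.} Suppose that $L>2^\Lambda A$. Choose $x_0$, a unit vector $\xi$ and $r>0$ such that
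\[
u(x_0+r\xi)-u(x_0)>(1-\ve)ar^s,\qquad\text{where }a=g^{-1}(Lr^{-\sigma}),
\]
and apply \eqref{scale}. Then $\tilde g(|D_s\tilde u|)\le|z|^{-\sigma}$ and $\tilde g(|\tilde u|/d^s)\le2^{-\Lambda}d^{-\sigma}$, where $d$ now refers to the rescaled set. By \eqref{pow},
\[
|\tilde u(x)-\tilde u(y)|\le\max\{|z|^{s_0},|z|^s\},\qquad|\tilde u|\le1/2\ \text{ in }\{d\le1\}.
\]
We use Lemma \ref{lem.trans} with $\eta=e^{-|x|}$ if $\sigma=0$, and with $\eta=1$ if $\sigma>0$. Since $w(0)>1-\ve$ and $w$ is uniformly H\"older continuous, $\int\varphi\ge c$.

If $\sigma=0$, then $\int_{B_1(x)}|\tilde f|\le K/L$ for every $x$, so the right hand side of \eqref{trans} is at most $CK/L$. If $\sigma>0$, then $\|\tilde f\|_q=K/L$, and since $\varphi\le1$ the right hand side is at most $2(K/L)(\int\varphi)^{1-1/q}$. In both cases $L\le CK$.
\end{proof}

\section{Boundary behavior}\label{sec.bdry}

In this section $\Omega$ is a $C^{1,\omega}$ domain with defining function $\psi$, and constants may depend on $\Omega$ and $\psi$. The modulus $\omega$ is not assumed to be Dini unless we say so. We work at a point $0\in\partial\Omega$ with $\nabla\psi(0)=e_n$, and we fix $r_0>0$ such that $|\nabla\psi-e_n|\le1/2$ in $B_{10r_0}$. For the standard $\psi$ this can be arranged at every boundary point, with the same constants. We set
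\[
U=\psi_+^s,\qquad Q_v=g(v/U)\ \text{ in }\Omega,\qquad B_r^*=B_r(8re_n).
\]
For $r\le r_0$ we have $\psi\le3r/2$ in $B_r$ and $\psi\ge5r/2$ in $B_r^*$. Integrating in the direction $e_n$, we get for every ball $B$ of radius $\rho$, every $t\in\R$, $\ve>0$ and $\vartheta\in(0,1)$
\begin{equation}\label{slab}
|\{|\psi-t|\le\ve\}\cap B\cap B_{10r_0}|\le C\ve\rho^{n-1},\qquad\int_{B\cap B_{10r_0}}|\psi-t|^{-\vartheta}\,dx\le C_\vartheta\,\rho^{n-\vartheta}.
\end{equation}
Moreover,
\begin{equation}\label{dens}
|B_{2d(x)}(x)\setminus\Omega|\ge c\,d(x)^n\qquad\text{for }x\in\Omega.
\end{equation}
These properties, the Lipschitz constant of $\psi$ and the relation $\psi\simeq d$ are all preserved when $\psi$ is replaced by $\psi(r\,\cdot)/r$ and $r_0$ by $r_0/r$. By \eqref{dens}, $\int_\Omega G(v/U)\le C\iint G(D_sv)\,d\mu$, so $Q_v\in L^1(\Omega)$ for every $v\in\Wo(\Omega)$.

\subsection{The regularized distance}
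That $(x_n)_+^s$ solves the homogeneous equation in a half-space was shown in \cite{IMS1} for powers and in \cite{FBSV} for convex $g$. We repeat that computation and then perturb it. The perturbation relies on the monotonicity of $g$ instead of a bound for $g'$, which is not available in the singular case.

\begin{lem}\label{lem.U}
We have $U\in\Wo(\Omega)$. For every $a\ne0$, $\gfls(aU)=F_a$ in $\Omega\cap B_{2r_0}$, where
\[
|F_a|\le C\,g(|a|)\,\tilde\omega(d)\,d^{-s}.
\]
\end{lem}

\begin{proof}
By \eqref{scale} and oddness we may take $a=1=g(1)$. For $x\in\Omega$ we have $|D_sU(x,y)|\le C\min\{(|z|/d(x))^{1-s},1,|z|^{-s}\}$. Hence $\int G(D_sU)|z|^{-n}dy\le C(1+|\log d(x)|)$, and $U\in\Wo(\Omega)$.

\smallskip
{\bf Step 1.} For $0<m\le2$ let
\[
\mathcal I_\ve=\int_{|t-1|>\ve}g\Big(m\frac{1-t_+^s}{|1-t|^s}\Big)\frac{dt}{|1-t|^{1+s}}.
\]
We claim that $|\mathcal I_\ve|\le C\min\{1,\ve^{1-s}\}$. This is clear for $\ve\ge1/2$, so let $\ve<1/2$. The half-line $t<0$ contributes $G(m)/(ms)$. The function $\zeta(t)=(1-t^s)/(1-t)^s$ has derivative $s(1-t^{s-1})(1-t)^{-1-s}$. After the substitution $t\mapsto1/t$ in the second of the intervals $(0,1-\ve)$ and $((1-\ve)^{-1},\infty)$, the two together contribute
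\[
\frac1s\int_0^{1-\ve}g(m\zeta)\zeta'\,dt=\frac{G(m\zeta(1-\ve))-G(m)}{ms}=-\frac{G(m)}{ms}+O(\ve^{1-s}).
\]
The remaining interval $(1+\ve,(1-\ve)^{-1})$ has length at most $2\ve^2$ and contributes $O(\ve^{1-s})$. The claim follows.

Fix $x\in\Omega\cap B_{2r_0}$, and write $d=d(x)$, $\xi=\nabla\psi(x)$ and $\ell(y)=\psi(x)+\xi\cdot z$. We apply the claim on each line through $x$, with $m=|\xi\cdot\theta|^s$ for the line of direction $\theta$. It shows that $\int_{|z|>\ve}g(D_s\ell_+^s)|z|^{-n-s}dy$ is bounded by $Cd^{-s}$ in absolute value and tends to $0$ with $\ve$.

\smallskip
{\bf Step 2.} By \eqref{psi}, $|\psi(y)-\ell(y)|\le C|z|\,\epsilon(|z|)$, where $\epsilon(\rho)=\rho\,\omega(d)/d$ for $\rho\le d$ and $\epsilon(\rho)=\omega(\rho)$ for $\rho\ge d$. Given $R>0$, let $b=CR\,\epsilon(R)\le CR$ and
\[
\Gamma(t)=g\Big(\frac{\psi(x)^s-(\psi(x)+t)_+^s}{R^s}\Big).
\]
The function $\Gamma$ is nonincreasing, and $|\Gamma(t)|\le C$ for $|t|\le CR$. For $R/2\le|z|<R$, \eqref{inc} gives
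\[
|g(D_sU)-g(D_s\ell_+^s)|\le C\big[\Gamma(\xi\cdot z-b)-\Gamma(\xi\cdot z+b)\big].
\]
Since $1/2\le|\xi|\le3/2$, the integral of the right hand side over $|z|<R$ is at most
\[
CR^{n-1}\int_{-2R}^{2R}[\Gamma(t-b)-\Gamma(t+b)]\,dt\le CR^{n-1}b.
\]
Summing over dyadic $R$, we obtain
\begin{equation}\label{pert}
\int_{\R^n}|g(D_sU)-g(D_s\ell_+^s)|\frac{dy}{|z|^{n+s}}\le C\int_0^\infty\frac{\epsilon(\rho)}{\rho^{1+s}}\,d\rho\le C\,\tilde\omega(d)\,d^{-s}.
\end{equation}
So the truncated integrals $2\int_{|z|>\ve}g(D_sU)|z|^{-n-s}dy$ are dominated by $Cd^{-s}\in L^1(\Omega)$ and converge to
\begin{equation}\label{F1}
F_1(x)=2\int_{\R^n}\big[g(D_sU)-g(D_s\ell_+^s)\big]\frac{dy}{|z|^{n+s}}.
\end{equation}
The weak formulation follows by dominated convergence.
\end{proof}

\subsection{A De Giorgi inequality for the quotient}
The next definition isolates what we need from the equation. The function $\gamma$ only matters for Theorem \ref{thm.sharp}.

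\begin{defi}\label{def.sub}
Let $0\le f_0\in L^1(\Omega)$, let $\varpi$ be a Dini modulus, and let $\gamma\colon(0,r_0]\to[0,1]$. We call $u\in\Wo(\Omega)$ an almost subsolution with data $(f_0,\varpi,\gamma)$ if for each $r\le r_0$ there is a bounded $v\in\Wo(\Omega)$, equal to $u$ outside $B_{2r}$, such that
\begin{equation}\label{H1}
\int_\Omega|Q_u-Q_v|\,dx\le r^s\int_{B_{2r}}f_0\,dx,
\end{equation}
and $\gfls v=F$ in $\Omega\cap B_{2r}$, where for every $k=g(a)\ne0$
\begin{equation}\label{H2}
F-F_a\le|k|\,\varpi(r)\,d^{-s}-\min\{1,|k|\}\,\gamma(r)\,r^{-s}\qquad\text{a.e. in }\{Q_v>k\}\cap\Omega\cap B_{2r}.
\end{equation}
\end{defi}

\begin{lem}\label{lem.sol}
If $\omega$ is Dini and $u$ is a bounded weak solution of \eqref{dir}, then $u$ and $-u$ are almost subsolutions with data $(C|f|,C\tilde\omega,0)$. Moreover $\|Q_u\|_1\le C\|f\|_1$.
\end{lem}

\begin{proof}
Let $v$ minimize $\iint G(D_sv)\,d\mu$ in $u+\Wo(\Omega\cap B_{2r})$. It is bounded by truncation, and $F=0$, so \eqref{H2} follows from Lemma \ref{lem.U}. Apply \eqref{L1} to $u$ and $v$ in both orders, keeping only $y\in B_{2d(x)}(x)\setminus\Omega$. By \eqref{inc} and \eqref{dens},
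\[
\int_{\Omega\cap B_{2r}}|Q_u-Q_v|\,d^{-s}\,dx\le C\int_{B_{2r}}|f|\,dx,
\]
which gives \eqref{H1}. Comparing $u$ with $0$ in $\Omega$ in the same way gives the last assertion.
\end{proof}

Put $\beta=s\lambda_0$. For $W\ge0$ we combine the local average and the tail in the quantity
\[
\M_r[W]=\int_\Omega W(y)\,\frac{r^\beta\,dy}{\max\{r,|y|\}^{n+\beta}}.
\]
Clearly $\M_r[1]\le C$ and $c\int_{B_{2r}}W\le r^n\M_r[W]\le\int_\Omega W$. For $\theta\in(0,1]$,
\begin{equation}\label{M}
\M_{\theta r}[W]\le\theta^\beta\M_r[W]+(\theta r)^{-n}\int_{B_r}W\,dx,\qquad\M_{\theta r}[W]\le\theta^{-n}\M_r[W].
\end{equation}

\begin{lem}\label{lem.energy}
There are universal $\kappa\in(1,2)$ and $\tau>0$ such that the following holds. Let $r$ and $v$ be as in Definition \ref{def.sub}, let $k\in\R$, and set
\[
W=(Q_v-k)_+\chi_\Omega,\quad E=\{W>0\}\cap B_{2r},\quad H=\min\{1,|k|\}\gamma(r)+\fint_{B_r^*}(k-Q_v)_+\,dx.
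\]
Then
\begin{equation}\label{energy}
r^{-n}\int_{B_r}\Big(W^\kappa+H\Big(\frac dr\Big)^sW^{\kappa-1}\Big)dx\le C\Big(\Big(\frac{|E|}{r^n}\Big)^\tau\M_r[W]+|k|\varpi(r)\Big)^\kappa.
\end{equation}
\end{lem}

\begin{proof}
The case $k=0$ follows by letting $k\downarrow0$, so let $k=g(a)\ne0$. Under \eqref{scale} with parameters $r$ and $|a|$, both sides of \eqref{energy} are divided by $|k|^\kappa$. We may therefore assume $r=1$, $g(1)=1$ and $a=k=\pm1$, with
\[
F-F_a\le b\,d^{-s}-\gamma_0\ \text{ in }E,\qquad H=\gamma_0+\fint_{B_1^*}(k-Q_v)_+\,dx
\]
for some $b,\gamma_0\ge0$. We must bound the left hand side by $CX^\kappa$, where $X=|E|^\tau\M_1[W]+b$.

Fix $1<\kappa<\kappa_1<2$ so close to $1$ that
\begin{equation}\label{kappa}
\kappa_1(1-\lambda_0)<1,\qquad\kappa_1\big(n-2\lambda_0(1-s)\big)<n,\qquad\kappa s<1,\qquad\Lambda(\kappa-1)\le1,
\end{equation}
and put $\tau=1/\kappa-1/\kappa_1$ and $m=1+\Lambda$. Let $\Phi=aU$ and $w=(v-\Phi)_+$. By \eqref{inc.h}, $W\simeq h(w/U)$ in $\Omega$. Since $U\simeq d^s\le C$ in $B_2$, \eqref{pow} and \eqref{kappa} give
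\begin{equation}\label{hW}
h(w)\le CW,\qquad h(w)^{\kappa-1}\ge c\,d^s\,W^{\kappa-1}\qquad\text{in }B_2.
\end{equation}
Define
\[
\eta(x)=\min\{1,(2-|x|)_+\},\qquad T(t)=\min\{h(t)^{\kappa-1},t/\ve\},\qquad\varphi=\eta^{m\kappa}\,T(w).
\]
The function $V=\eta^mh(w)$ is bounded, and $\varphi\uparrow\eta^mV^{\kappa-1}$ as $\ve\downarrow0$. Since $T$ is locally Lipschitz, we can test the equations for $v$ and $\Phi$ with $\varphi$. As $d^{-s}\in L^\kappa(\Omega\cap B_2)$ by \eqref{slab}, we get
\begin{equation}\label{test}
2\iint_{\{\varphi(x)>\varphi(y)\}}J\,d\mu+\gamma_0\int\varphi\,dx\le Cb\,\|V\|_\kappa^{\kappa-1},\qquad J=[g(D_sv)-g(D_s\Phi)]D_s\varphi.
\end{equation}
Every pair in this integral has $x\in E$.

\smallskip
{\bf Step 1: positive contributions.} If $y\in B_{2d(x)}(x)\setminus\Omega$, then $|z|^s\simeq U(x)$, and \eqref{inc} gives $J\ge c\,W(x)\varphi(x)d(x)^{-s}$. If $x\in B_1$, $y\in B_1^*$ and $v(y)<\Phi(y)$, then $|D_s\Phi|\simeq1$ and $U(y)\simeq1$, and \eqref{inc.h} gives
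\[
J\ge c\,h(\Phi(y)-v(y))\,\varphi(x)\ge c\,(k-Q_v(y))\,\varphi(x).
\]
By \eqref{dens}, these pairs and the term with $\gamma_0$ contribute at least
\begin{equation}\label{good}
c\int_\Omega d^{-s}W\varphi\,dx+cH\int_{B_1}\varphi\,dx.
\end{equation}

\smallskip
{\bf Step 2: negative contributions.} Suppose that $\varphi(x)>\varphi(y)$ and $J<0$. Then $w(y)>w(x)>0$, so both points lie in $\Omega$ and $\eta(y)<\eta(x)$. Put
\[
t=1-\frac{\eta(y)}{\eta(x)}\le\frac{\min\{1,|z|\}}{\eta(x)}.
\]
Since $T$ is nondecreasing, $\varphi(y)\ge(1-t)^{m\kappa}\varphi(x)$. On the other hand, $\varphi(x)>\varphi(y)$ gives
\[
(1-t)^{m\kappa}\le\frac{T(w(x))}{T(w(y))}\le\Big(\frac{w(x)}{w(y)}\Big)^{\lambda_0(\kappa-1)}.
\]
By Bernoulli's inequality, $\varphi(x)-\varphi(y)\le Ct\varphi(x)$ and $w(y)-w(x)\le Ctw(y)$. As $|D_sU|\le C$, \eqref{inc.h} yields
\[
-J\le C|D_sU|^{\lambda_0-1}\,h\Big(\frac{t\,w(y)}{|z|^s}\Big)\frac{t\,\varphi(x)}{|z|^s}.
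\]
Since $U(y)\le C\max\{1,|z|\}^s$, we have
\[
h\Big(\frac{t\,w(y)}{|z|^s}\Big)\le C\eta(x)^{-\Lambda}\min\{1,|z|\}^{(1-s)\lambda_0}\,W(y).
\]
Using $\eta^{-m}\varphi\le V^{\kappa-1}$, we arrive at $-J|z|^{-n}\le CV(x)^{\kappa-1}W(y)\,\mathcal K(x,y)$, where
\[
\mathcal K(x,y)=|D_sU|^{\lambda_0-1}\min\{1,|z|\}^{1+(1-s)\lambda_0}|z|^{-n-s}.
\]
For $x\in\Omega\cap B_2$ and $y\in\Omega$ we have $|U(x)-U(y)|\ge c\min\{1,|\psi(x)-\psi(y)|\}$. Hence
\[
\mathcal K(x,y)\le C\begin{cases}
\big(|\psi(x)-\psi(y)|/|z|\big)^{\lambda_0-1}\,|z|^{2\lambda_0(1-s)-n},&|z|\le1,\\[2pt]
\min\{1,|\psi(x)-\psi(y)|\}^{\lambda_0-1}\,|z|^{-n-\beta},&|z|>1.
\end{cases}
\]
We apply \eqref{slab} on dyadic annuli around $y$ in the first case, and on $B_2$ in the second. By \eqref{kappa},
\[
\|\mathcal K(\cdot,y)\|_{L^{\kappa_1}(\Omega\cap B_2)}\le C\max\{1,|y|\}^{-n-\beta}.
\]
H\"older's inequality in $x\in E$ now shows that the negative contributions to \eqref{test} total at most $C|E|^\tau\M_1[W]\,\|V\|_\kappa^{\kappa-1}$ in absolute value.

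\smallskip
{\bf Step 3.} We have shown that \eqref{good} is at most $CX\|V\|_\kappa^{\kappa-1}$. Letting $\ve\downarrow0$ and using \eqref{hW},
\[
\|\eta^mW\|_\kappa^\kappa+H\int_{B_1}d^sW^{\kappa-1}dx\le CX\|V\|_\kappa^{\kappa-1}.
\]
Since $V\le C\eta^mW$ and $\|V\|_\kappa<\infty$, it follows that $\|V\|_\kappa\le CX$. This proves \eqref{energy}.
\end{proof}

\subsection{Raising and lowering the level}
For an almost subsolution $u$ we write $Q=Q_u$ and
\[
e(r,k)=\M_r[(Q-k)_+],\qquad P(\rho,r)=\int_{B_{2r}}\frac{f_0(y)\,dy}{(\rho+|y|)^{n-s}},\qquad\Theta(r)=\int_0^r\varpi(t)\frac{dt}t.
\]
By concavity, $\varpi(r)\le\Theta(r)$ and $\sum_{j\ge0}\varpi(2^{-j}r)\le2\Theta(r)$. We first show that the excess $e$ decays if the level is raised by a proportional amount.

\begin{prop}\label{prop.up}
There are $c_0\in(0,1)$ and $C_1\ge1$ with the following property. Let $0<\rho\le r\le r_0$ with $\Theta(r)\le c_0$, let $k\in\R$, $e=e(r,k)$ and $\delta\ge P(\rho,r)+(|k|+e)\Theta(r)$. Then
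\[
e\big(\rho,\,k+C_1(e+\delta)\big)\le C_1\big((\rho/r)^{\beta/2}e+\delta\big).
\]
\end{prop}

\begin{proof}
Let $r_j=2^{-j}r$, and let $i$ be such that $r_{i+1}<\rho\le r_i$. The numbers $p_j=r_j^{s-n}\int_{B_{2r_j}}f_0$ satisfy $\sum_{j\le i}p_j\le CP$, where $P=P(\rho,r)$. For a large constant $M$ define
\[
k_0=k,\qquad e_j=e(r_j,k_j),\qquad k_{j+1}=k_j+M(e_j+p_j),\qquad\bar k=\max_{j\le i}|k_j|.
\]
Let $j<i$ and let $v$ correspond to $r_j$. By \eqref{H1}, $\M_{r_j}[(Q_v-k_j)_+]\le e_j+p_j$. By Chebyshev's inequality, the set $E$ of Lemma \ref{lem.energy} at the level $k_{j+1}$ has measure at most $Cr_j^n/M$. That lemma and \eqref{H1} give
\[
r_j^{-n}\int_{\Omega\cap B_{r_j}}(Q-k_{j+1})_+\,dx\le CM^{-\tau}(e_j+p_j)+C\bar k\,\varpi(r_j)+p_j.
\]
We insert this in \eqref{M} with $\theta=1/2$ and fix $M$ large. Then
\[
e_{j+1}\le2^{-\beta/2}e_j+C\big(p_j+\bar k\,\varpi(r_j)\big).
\]
Iterating and summing,
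\[
e_i\le2^{-i\beta/2}e+C\big(P+\bar k\,\Theta(r)\big),\qquad k_i-k\le C\big(e+P+\bar k\,\Theta(r)\big).
\]
Since $\bar k\le|k|+k_i-k$, for small $c_0$ we obtain $\bar k\le C(|k|+e+P)$, and so $\bar k\,\Theta(r)\le C\delta$. Finally, $e(\rho,k')\le2^ne_i$ for every $k'\ge k_i$.
\end{proof}

We enlarge $C_1$ so that $C_1|\Omega\cap B_\rho|\ge\rho^n$ for $\rho\le r_0$. Then
\begin{equation}\label{avg}
\fint_{\Omega\cap B_\rho}(Q-k)_+\,dx\le C_1\,e(\rho,k).
\end{equation}
Next we show that the level can be lowered at a small cost when $H$ is large.

\begin{prop}\label{prop.down}
There are $\theta\in(0,1)$ and $N,C_2\ge1$ such that if $r\le r_0$, $k\in\R$, $t\ge0$ and
\[
\min\{1,|k|\}\gamma(r)+\fint_{B_r^*}(k-Q)_+\,dx\ge Nt,
\]
then
\[
e(\theta r,k)\le\frac t{4C_1}+C_2S,\qquad\text{where }S=e(r,k+t)+P(r,r)+|k|\Theta(r).
\]
\end{prop}

\begin{proof}
We have $e(r,k)\le S+Ct$. If $S\ge t$, the second inequality in \eqref{M} gives $e(\theta r,k)\le C\theta^{-n}S$. So let $S<t$, and apply Lemma \ref{lem.energy}. By \eqref{H1} the right hand side of \eqref{energy} is at most $Ct^\kappa$, and $H\ge Nt$ because $v=u$ in $B_r^*$. Let $\ve=N^{-1/3}$. Treating the sets $\{d\le\ve r\}$ and $\{d>\ve r\}$ separately, we find
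\[
r^{-n}|\{W>\ve t\}\cap B_r|\le C\ve+C\ve^{1-\kappa-s}N^{-1}\le C\ve.
\]
By H\"older's inequality and \eqref{energy}, $r^{-n}\int_{B_r}W\le C\ve^{1-1/\kappa}t$. Now \eqref{M} and \eqref{H1} give
\[
e(\theta r,k)\le C\theta^\beta t+C\theta^{-n}\big(\ve^{1-1/\kappa}t+S\big).
\]
We choose first $\theta$ small and then $N$ large.
\end{proof}

The main result of this section is a potential estimate at the boundary.

\begin{thm}\label{thm.pot}
Let $\Omega$ be a $\Dini$ domain, $f\in L^1(\Omega)$, and let $u$ be a weak solution of \eqref{dir}. For all $x_0\in\partial\Omega$ and $\rho>0$,
\[
\rho^{-n}\int_{\Omega\cap B_\rho(x_0)}g\Big(\frac{|u|}{d^s}\Big)dx\le C\int_\Omega\frac{|f(y)|\,dy}{(\rho+|y-x_0|)^{n-s}}\le C\,I_s|f|(x_0).
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem.L1} and Fatou's lemma we may assume that $f$, and hence $u$, is bounded. Take $x_0=0$, use Lemma \ref{lem.sol}, and fix $r_1\le r_0$ with $\Theta(r_1)\le c_0$. For $\rho\ge r_1$ the estimate follows from $\|Q\|_1\le C\|f\|_1$. For $\rho<r_1$ we apply Proposition \ref{prop.up} with $r=r_1$ and $k=0$, so that $e\le C\|f\|_1$. Together with \eqref{avg} it gives
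\[
\fint_{\Omega\cap B_\rho}Q_+\,dx\le C\big(\|f\|_1+P(\rho,r_1)\big)\le C\int_\Omega\frac{|f(y)|\,dy}{(\rho+|y|)^{n-s}}.
\]
The same holds for $-u$, and $|Q|\simeq g(|u|/d^s)$.
\end{proof}

\section{Proof of Theorems \ref{thm.main} and \ref{thm.Lq}}\label{sec.main}

In order to use Proposition \ref{prop.int} we need a qualitative pointwise bound.

\begin{lem}\label{lem.qual}
If $\Omega$ is a $\Dini$ domain and $f$ is bounded, then $u/d^s$ is bounded.
\end{lem}

\begin{proof}
For $\tau>0$ let $M=\esssup u/(d^s+\tau)<\infty$. By symmetry it suffices to bound $M$ independently of $\tau$, and we may assume $M\ge1$. In this proof constants may depend on $f$ and $g$, but not on $\tau$.

Choose a Lebesgue point $x_1\in\Omega$ with $u(x_1)>\frac34M(r^s+\tau)$, where $r=d(x_1)$. Apply \eqref{scale} at $x_1$ with $a=M(r^s+\tau)/r^s\ge M$, and drop the tildes. Then
\[
u(0)>\tfrac34,\qquad u(y)\le1+|y|^s,\qquad|f|\le C,\qquad|\{u>\tfrac14\}\cap B_{1/2}|\le C/g(M),
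\]
the last inequality by Theorem \ref{thm.pot}. Let $\Phi(y)=8\min\{|y|,|y|^s\}$. For $\ell\in[\frac14,\frac12]$ put $\varphi=(u-\Phi-\ell)_+\le2$ and $E_\ell=\{\varphi>0\}\subset B_{1/2}$.

Consider a pair with $b=D_s\varphi>0$. Then $x\in E_\ell$ and $D_su\ge b-|D_s\Phi|$. Either $b\ge2|D_s\Phi|$, or $b\le C\min\{|z|^{1-s},|z|^{-s}\}$. Since $|D_s\Phi|\le C$, in both cases
\[
g(D_su)\,b\ge g(b/2)\,b-C\min\{|z|^{1-s},|z|^{-s}\}.
\]
Testing the equation with $\varphi$ therefore gives $\iint_{\{b>0\}}g(b/2)\,b\,d\mu\le C|E_\ell|$.

Let $\ell<\ell'\le\frac12$, and define $\rho\le1$ by $|B_\rho|=2|E_\ell|$. If $x\in E_{\ell'}$, at least half of $B_\rho(x)$ lies outside $E_\ell$, and there $b\ge(\ell'-\ell)\rho^{-s}$. It follows that
\[
|E_{\ell'}|\le C(\ell'-\ell)^{-1-\Lambda}|E_\ell|^{1+s/n}.
\]
By De Giorgi's iteration along $\ell_j=\frac12-2^{-j-2}$, we get $|E_{1/2}|=0$ as soon as $|E_{1/4}|$ is smaller than a fixed constant. This would contradict $u(0)>\frac34$. Hence $g(M)\le C$.
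\end{proof}

\begin{proof}[Proof of Theorems \ref{thm.main} and \ref{thm.Lq}]
With the notation of \eqref{cases}, and in view of \eqref{pow}, both estimates follow from $L\le CK$.

\smallskip
{\bf Step 1.} Let $f$ be bounded and let $\Omega$ be a $\Dini$ domain. By Lemma \ref{lem.qual} and Proposition \ref{prop.int}, $A<\infty$ and $L\le C(A+K)$. We claim that $A\le CK$. We may assume $A>K$, so that $L\le CA$. Choose $x_1\in\Omega$ such that
\[
r^\sigma g(a)\ge A/2,\qquad\text{where }r=d(x_1),\quad a=|u(x_1)|/r^s.
\]
Then $g(|D_su|)\le Cg(a)(r/|z|)^\sigma$, so $|u(x)-u(y)|\le Car^s(|z|/r)^{s_0}$ for $|z|\le r$. Hence $|u|\ge ar^s/2$ in a ball $B_{cr}(x_1)$. We apply Theorem \ref{thm.pot} with $\rho=2r$ at a boundary point $x_0$ closest to $x_1$, and use H\"older's inequality if $\sigma>0$. This gives
\[
g(a)\le C\int_\Omega\frac{|f(y)|\,dy}{(r+|y-x_0|)^{n-s}}\le CKr^{-\sigma},
\]
and the claim follows.

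\smallskip
{\bf Step 2.} Let $f$ be bounded and let $\Omega$ satisfy the exterior condition. Given $x\in\Omega$, take a closest point $x_0\in\partial\Omega$ and a copy $D'\supset\Omega$ of $D$ with $x_0\in\partial D'$. Then $\dist(x,\partial D')=d(x)$. Let $\bar u$ solve \eqref{dir} in $D'$ with right hand side $|f|$. By Lemma \ref{lem.L1}, $\bar u\ge0$ and $|u|\le\bar u$ a.e. Since $\bar u$ is continuous, this holds at every Lebesgue point of $u$. Step 1 for $\bar u$, used first with exponent $0$ and then with $\sigma$, shows that $u/d^s$ is bounded and that $A\le CK$. Proposition \ref{prop.int} gives $L\le CK$.

\smallskip
{\bf Step 3.} For general $f$, let $u_j$ be the solution with datum $f_j=f\chi_{\{|f|\le j\}}$. By Step 2, a subsequence converges uniformly to a function $u$ with $L\le CK$. Moreover $\iint G(D_su_j)\,d\mu\le\int f_ju_j\,dx$ is bounded, so $u\in\Wo(\Omega)$. The functions $g(D_su_j)$ are bounded in the Orlicz space conjugate to $L^G(d\mu)$ and converge pointwise, hence weakly, to $g(D_su)$. Thus $u$ is a weak solution, and it is unique by Lemma \ref{lem.L1}.
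\end{proof}

\section{Proof of Theorems \ref{thm.fine} and \ref{thm.sharp}}\label{sec.fine}

\begin{proof}[Proof of Theorem \ref{thm.fine}{\rm(a), (b)}]
By \eqref{scale} with $r=1$ we may assume that $g(1)=1$ and that $f$ has norm $1$, in $L^{n/s,1}$ for (a) and in $L^q$ for (b). By Theorem \ref{thm.main}, $[u]_s\le C$ and $K_0=\|Q\|_\infty\le C$. We use Lemma \ref{lem.sol}, and for small $r$ we set
\[
\delta(r)=\Theta(r)+\sup_{x_0\in\partial\Omega}\int_{B_{2r}(x_0)}\frac{|f(y)|\,dy}{|y-x_0|^{n-s}}.
\]
By \eqref{HL}, $\delta(r)\to0$ as $r\to0$. In case (b), $\delta(r)$ is bounded by a multiple of a positive power of $r$.

\smallskip
{\bf Step 1.} Fix a boundary point, taken as the origin. For closed intervals $I\subset[-K_0,K_0]$ let
\[
\E(r,I)=\M_r[\dist(Q,I)],\qquad Z(r)=\min_I\big(|I|+2C_1\E(r,I)\big)\le C.
\]
Given $I$, apply Proposition \ref{prop.up} to $u$ and $-u$ at the endpoints of $I$, and intersect the resulting interval with $[-K_0,K_0]$. We obtain $I'$ such that, for all $\rho\le r$,
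\begin{equation}\label{I'}
|I'|\le|I|+C_1\E(r,I)+C\delta(r),\qquad\E(\rho,I')\le C_1(\rho/r)^{\beta/2}\E(r,I)+C\delta(r).
\end{equation}
Write $I'=[m,M]$ and $t=|I'|/(8N)$, and take $\rho=\theta_1r$ with $\theta_1\in(0,1)$ to be chosen. Replacing $u$ by $-u$ if necessary, we may assume that $Q\le(m+M)/2$ on at least half of $B_\rho^*$. Then $\fint_{B_\rho^*}(M-t-Q)_+\ge Nt$. Let $I''=[m,M-t]$. Proposition \ref{prop.down} at the upper endpoint and \eqref{M} at the lower one give
\[
|I''|+2C_1\E(\theta\rho,I'')\le|I'|-\frac t2+C_3\,\E(\rho,I')+C\delta(r).
\]
Choose $\theta_1$ with $C_3\theta_1^{\beta/2}\le1/2$. Inserting \eqref{I'} and minimizing over $I$, we find
\[
Z(\theta\theta_1r)\le\Big(1-\frac1{16N}\Big)Z(r)+C\delta(r).
\]
We iterate this between the radii $\sqrt\rho$ and $\rho$. For some $\alpha_1>0$ and all small $\rho$,
\[
Z(\rho)\le C\chi(\rho),\qquad\text{where }\chi(\rho)=\rho^{\alpha_1}+\delta(\sqrt\rho).
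\]

\smallskip
{\bf Step 2.} Apply \eqref{I'} at the radius $\rho$ to a minimizing interval. We get $I'$ with $|I'|+\E(\rho',I')\le C\chi(\rho)$ for all $\rho'\le\rho$. So the averages of $Q$ over $\Omega\cap B_{\rho'}$ converge to some $k_0$ as $\rho'\to0$, and $\fint_{\Omega\cap B_\rho}|Q-k_0|\le C\chi(\rho)$.

Let $w=u/d^s$ in $\Omega$, and define $w=g^{-1}(k_0)$ at the boundary point under consideration. By \eqref{inc.b} and $|\psi/d-1|\le C\omega(d)$,
\begin{equation}\label{camp}
\fint_{\Omega\cap B_\rho(x_0)}|w-w(x_0)|\,dx\le C\chi(\rho)^{1/\Lambda}\qquad\text{for all }x_0\in\partial\Omega.
\end{equation}
In particular $|w(x_0)-w(x_1)|\le C\chi(2|x_0-x_1|)^{1/\Lambda}$ for nearby $x_0,x_1\in\partial\Omega$.

\smallskip
{\bf Step 3.} Let $x\in\Omega$ and let $\bar x\in\partial\Omega$ be a closest point. Since $[u]_s\le C$, the $C^s$ seminorm of $w$ in $B_{d(x)/2}(x)$ is at most $Cd(x)^{-s}$. If $d(x)$ is small, averaging over $B_{td(x)}(x)$ and using \eqref{camp} gives
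\[
|w(x)-w(\bar x)|\le C\inf_{0<t\le1/2}\big(t^s+t^{-n}\chi(2d(x))^{1/\Lambda}\big)\le C\chi(2d(x))^{\alpha_2},\qquad\alpha_2=\frac s{(n+s)\Lambda}.
\]
Now let $x,y\in\Omega$ with $\rho=|x-y|$ small. If $d(x)\ge\sqrt\rho$, then $|w(x)-w(y)|\le C\rho^{s/2}$. Otherwise we pass through $\bar x$ and $\bar y$ and find $|w(x)-w(y)|\le C\chi(8\sqrt\rho)^{\alpha_2}$. Thus $w$ is uniformly continuous, and in case (b) it is H\"older continuous with the stated bound.
\end{proof}

The remaining assertions come from the following lower bound, which is stated in the setting of Section \ref{sec.bdry}.

\begin{prop}\label{prop.low}
Let $u\not\equiv0$ solve \eqref{dir} with $f\ge0$. Assume that $Q=Q_u$ is bounded and that $-u$ is an almost subsolution with data $(0,\varpi,\gamma)$. Then
\[
\liminf_{\rho\to0}\fint_{\Omega\cap B_\rho}Q\,dx>0.
\]
If moreover $\varpi(r)\le Cr^\alpha$ for some $\alpha>0$, then $\sum_j\gamma(\rho_j)<\infty$ for some geometric sequence $\rho_j\downarrow0$.
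\end{prop}

\begin{proof}
By comparison $u\ge0$. Let $K_0=\|Q\|_\infty$ and
\[
e_-(r,k)=\M_r[(k-Q)_+],\qquad Y(r)=\sup_{k\ge0}\big(k-2C_1e_-(r,k)\big)\ge0.
\]
Thus $e_-(r,k)$ is the excess of $-u$ at the level $-k$. By \eqref{avg},
\[
k-C_1e_-(r,k)\le\fint_{\Omega\cap B_r}Q\,dx\le K_0.
\]
Hence $Y(r)\le\fint_{\Omega\cap B_r}Q$, and the supremum is attained at some $k\le2K_0$ with $e_-(r,k)\le K_0$.

Fix $r$ with $\Theta(r)$ small in terms of $c_0,C_1,C_2$. The function $u$ cannot vanish identically in $B_r^*$: otherwise, testing with $0\le\varphi\in C_c^\infty(B_r^*)$, $\varphi\not\equiv0$, would give $\int f\varphi<0$. So $\fint_{B_r^*}(Q-t)_+\ge Nt$ for some $t>0$. Since $e_-(r,0)=0$, Proposition \ref{prop.down} gives
\[
e_-(\theta r,t)\le\frac t{4C_1}+C_2\,t\,\Theta(r)\le\frac t{3C_1}.
\]
Proposition \ref{prop.up} with $\delta=2t\Theta(r)$ then yields, for $\rho\le\theta r$,
\[
e_-(\rho,t/2)\le C_1t\Big(\Big(\frac\rho{\theta r}\Big)^{\beta/2}+2\Theta(r)\Big).
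\]
Thus $Y(\rho)\ge y_0:=t/4$ for all small $\rho$, which proves the first assertion.

For the second, let $r$ be small, let $k$ attain $Y(r)$, and put $e=e_-(r,k)$. Let $\rho=\theta_1r$, where $2C_1C_2\theta_1^{\beta/2}=1$. With constants $C$ now depending on $K_0$, Proposition \ref{prop.up} gives $k'\le k$ such that
\[
k'\ge k-C_1e-C\Theta(r)\ge y_0/2,\qquad e_-(\rho,k')\le C_1\theta_1^{\beta/2}e+C\Theta(r).
\]
We apply Proposition \ref{prop.down} to $-u$ at the radius $\rho$ and the level $-(k'+t)$, this time with $t=\min\{1,y_0/2\}\gamma(\rho)/N$. It gives
\[
Y(\theta\rho)\ge k'+\frac t2-2C_1C_2\,e_-(\rho,k')-C\Theta(r)\ge Y(r)+c\,\gamma(\theta_1r)-Cr^\alpha.
\]
We sum this over the radii $(\theta\theta_1)^jr$ and use $Y\le K_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.fine}{\rm(c)}]
Since $f\ge0$, Lemma \ref{lem.U} and the choice $v=-u$ show that $-u$ is an almost subsolution with data $(0,C\tilde\omega,0)$ at every boundary point. Now apply Proposition \ref{prop.low} and part (a).
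\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp}]
(a) Sufficiency follows from Theorem \ref{thm.main}. Conversely, let $u/d^s$ be bounded, $f\not\equiv0$ and $x_0=0$. Since $f\ge\phi(2r)$ in $\Omega\cap B_{2r}$, the choice $v=-u$ shows that $-u$ is an almost subsolution with data $(0,C\tilde\omega,\gamma)$, where $\gamma(r)=\min\{1,r^s\phi(2r)\}$. By Proposition \ref{prop.low}, $\sum_j\rho_j^s\phi(2\rho_j)<\infty$. As $\phi$ is monotone, $\phi(t)t^{s-1}$ is integrable near $0$. Since $f^*(t)\le\phi(ct^{1/n})$, we conclude that $f\in L^{n/s,1}(\Omega)$.

\smallskip
(b) The function $\Psi(x)=\int_0^{|x|}\omega(t)\,dt$ is convex, its gradient has modulus of continuity $C\omega$, and $|D^2\Psi(x)|\le C\omega(|x|)/|x|$. For small $\ve>0$ let
\[
\psi(x)=x_n-\tfrac12|x|^2+\ve\Psi(x)\qquad\text{in }B_3,
\]
glued in $B_4\setminus B_3$ to the constant $-1$. Then $\Omega=\{\psi>0\}$ is a $C^{1,\omega}$ perturbation of the ball $B_1(e_n)$, with $0\in\partial\Omega$ and $\nabla\psi(0)=e_n$. Since $d(x)\le|x|$, the function $\psi$ is a defining function for $\Omega$. We claim that, after decreasing $r_0$,
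\begin{equation}\label{sub}
F_a\le g(a)\big(C-c\,\omega(r)r^{-s}\big)\quad\text{in }\Omega\cap B_{2r},\qquad\text{for }a>0,\ r\le r_0.
\end{equation}

We may take $a=1=g(1)$ and use \eqref{F1}. Let $x\in\Omega\cap B_{2r}$. Since $\Psi$ is convex, $\psi(y)\ge\ell(y)-C|z|\min\{1,|z|\}$ for all $y$. The proof of \eqref{pert}, with $\epsilon(\rho)=\min\{1,\rho\}$, shows that the positive part of the integrand in \eqref{F1} has integral at most $C$. Next, consider
\[
Z=\big\{y:\ 64r\le|y|\le65r,\ \ y_n\ge|y|/8,\ \ x\cdot y\le|x||y|/4\big\}.
\]
Because $n\ge2$, we have $|Z|\ge cr^n$: it suffices to look at directions close to a unit vector $(\xi',1/6)$ with $\xi'\cdot x'\le0$. Concavity of $\omega$ gives $\Psi(y)\ge|y|\omega(|y|)/2$, and monotonicity gives $\Psi(x)\le x\cdot\nabla\Psi(x)$. Hence, for $y\in Z$,
\[
\Psi(y)-\Psi(x)-\nabla\Psi(x)\cdot(y-x)\ge\tfrac14|y|\,\omega(|y|)\ge r\omega(r).
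\]
As $\omega$ is concave and not Dini, $\omega(r)/r\to\infty$ when $r\to0$. So for small $r$ we have $\psi-\ell\ge\ve r\omega(r)/2$ and $7r\le\ell\le66r$ on $Z$, while $\psi(x)\le3r$. Therefore $|D_s\ell_+^s|\simeq1$ and $D_sU\le D_s\ell_+^s-c\,\omega(r)$ for $y\in Z$. By \eqref{inc.h}, the set $Z$ contributes at most $-c\,\omega(r)r^{-s}$ to \eqref{F1}. This proves \eqref{sub}.

Let $u$ solve \eqref{dir} with $f=1$, and take $v=-u\le0$ in Definition \ref{def.sub}. Condition \eqref{H2} is empty for $k>0$. For $k<0$ it follows from \eqref{sub} and $F_a=-F_{|a|}$, with
\[
\varpi(r)=C\min\{1,r^s\},\qquad\gamma(r)=\min\{1,c\,\omega(r)\}.
\]
If $u/d^s$ were bounded, Proposition \ref{prop.low} would give $\sum_j\omega(\rho_j)<\infty$, and $\omega$ would be Dini.
\end{proof}

\appendix

\section{Increments of $g$}

\begin{proof}[Proof of Lemma \ref{lem.g}]
If $b\le|a|/2$, then \eqref{L} and \eqref{pow} give $g'\simeq g(|a|)/|a|$ on $[a,a+b]$, and \eqref{inc} follows. If $b>|a|/2$, the right hand side of \eqref{inc} is comparable to $g(b)$, and the left hand side is at most $2g(3b)$. Moreover, on at least half of $[a,a+b]$ we have $b/4\le|t|\le3b$, and there $g'(t)\simeq g(b)/b$. This proves \eqref{inc}.

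Now let $g(1)=1$ and $|a|\le M$. By oddness it is enough to consider the sign $+$. For bounded $t>0$ we have $ct^{\Lambda-1}\le g(t)/t\le Ct^{\lambda_0-1}$. Take $t=|a|+b$. Using $t\ge b$ we obtain \eqref{inc.b}, and using $t\ge|a|$ we obtain \eqref{inc.h} for $b\le1$. For $b\ge1$, \eqref{inc} gives $g(a+b)-g(a)\simeq g(b)=h(b)$, which again implies \eqref{inc.h}.
\end{proof}

\section{The $L^1$ comparison estimate}

\begin{proof}[Proof of Lemma \ref{lem.L1}]
Test both equations with $\varphi=\min\{(u_1-u_2)_+/\ve,1\}$ and subtract. Since $\varphi$ is a nondecreasing function of $u_1-u_2$, the integrand $[g(D_su_1)-g(D_su_2)]D_s\varphi$ is nonnegative. We keep only the pairs with one point in $D$ and the other in $\Omega^c$, and let $\ve\downarrow0$. This gives \eqref{L1}.

For bounded $f$, a solution is obtained by minimizing $\iint G(D_su)\,d\mu-\int fu\,dx$ in $\Wo(\Omega)$. The functional is coercive, because the pairs with $y$ in a fixed ball away from $\overline\Omega$ already give $\int G(u)\,dx\le C\iint G(D_su)\,d\mu$. Testing with $\varphi=\min\{(u-M)_+,1\}$ and keeping the same pairs, we find $c\,g(M)\int\varphi\le\|f\|_\infty\int\varphi$. Hence $u\le M$ for large $M$, and likewise $-u\le M$.
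\end{proof}

\end{document}
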